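\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\DeclareMathOperator{\Gal}{Gal}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\oQ}{\overline{\Q}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\aA}{\mathfrak{A}}
\newcommand{\hh}{\widehat{h}}
\newcommand{\bj}{\boldsymbol{j}}
\newcommand{\bm}{\boldsymbol{m}}
\newcommand{\bz}{\boldsymbol{z}}
\newcommand{\bone}{\boldsymbol{1}}
\numberwithin{equation}{section}

\begin{document}

\title[Lehmer's inequality and bounded local degrees]{Lehmer's inequality over fields\\ with bounded local degrees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $F$ be a Galois extension of $\Q$ with finite local degree at a prime $p$, such as the field of all totally $p$-adic numbers. We prove that in each degree $d$ over $F$, Lehmer's inequality $h(\alpha)>c/d$ has only finitely many exceptions. The constant is explicit and independent of $d$, and the same constant serves for every finite extension of $F$ that is unramified above $p$. The result extends to canonical heights on projective space and on abelian varieties. We also prove the higher dimensional Lehmer inequality over $F$ outside a hypersurface, and give applications to heights on groups and to the Northcott property.
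\end{abstract}

\maketitle

\section{Introduction}

Let $h$ be the absolute logarithmic Weil height on $\oQ$. Suppose that nonzero algebraic numbers $\alpha_1,\dots,\alpha_N$ generate, modulo roots of unity, a group $\aA$ of rank $M$, where $1\le M<N$. A vector $\bz$ in $\Z^N$ is a \emph{multiplicative dependency} if $\alpha_1^{z_1}\cdots\alpha_N^{z_N}$ is a root of unity. Vaaler \cite[Theorem 1 and section 7]{V} attached a height $h(\aA)$ to the group. He proved that there are multiplicatively independent elements $\beta_1,\dots,\beta_M$ in $\aA$, and linearly independent dependencies $\bz_1,\dots,\bz_{N-M}$, for which
\begin{equation}\label{vaaler}
\prod_{m=1}^M h(\beta_m)\le h(\aA)
\quad\text{and}\quad
h(\aA)\prod_{l=1}^{N-M}|\bz_l|_\infty\le\Big\{\sum_{n=1}^N h(\alpha_n)\Big\}^M .
\end{equation}
The size of the dependencies is thus controlled by any lower bound for a product of heights. The expected bound, conjectured by Amoroso and David \cite{AD}, is
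\begin{equation}\label{conj}
h(\beta_1)\cdots h(\beta_M)\ge \frac{c(M)}{d},
\end{equation}
where $d$ is the degree of $\Q(\beta_1,\dots,\beta_M)$. The case $M=1$ is Lehmer's problem. The inequality is known up to a power of $\log d$, by work of Dobrowolski \cite{D}, Amoroso and David \cite{AD}, and Amoroso and Viada \cite{AV}.

In this paper we measure degrees over a large base field, and obtain inequalities of the shape (\ref{conj}) with no logarithmic loss, at the price of an exceptional set. Throughout, $F$ is a Galois extension of $\Q$, in general infinite, and $S$ is a finite, nonempty set of primes at which $F$ has finite local degree. For $p$ in $S$ we write $e_p(F)$ for the ramification index and $q_p$ for the cardinality of the residue field of $F$ above $p$. The main example is the largest field $\Q^{S}$ in which all primes of $S$ split completely. Another is the compositum of all number fields of a given degree.

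Bombieri and Zannier \cite{BZ} proved that
\begin{equation}\label{bz}
\liminf_{\alpha\in F}h(\alpha)\ge\kappa_0,
\quad\text{where}\quad
\kappa_0=\frac12\sum_{p\in S}\frac{\log p}{e_p(F)(q_p+1)},
\end{equation}
and that
\begin{equation}\label{bzupper}
\liminf_{\alpha\in\Q^S}h(\alpha)\le\sum_{p\in S}\frac{\log p}{p-1}.
\end{equation}
Fili and Petsche \cite{FP} refined (\ref{bz}), and Pottmeyer \cite{Po} studied the analogous question for canonical heights. The proof of (\ref{bz}) counts conjugates that are congruent above $p$. An extension of $F$ of degree $d$ can have residue fields with $q_p^d$ elements, so for its elements that argument gives a bound which is exponentially small in $d$. Arguments based on Dobrowolski's congruence, as in the relative bound of Amoroso and Zannier \cite{AZ} over abelian extensions, come much closer to $1/d$, but lose a factor that is unbounded with the degree. Our main result loses nothing.

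\begin{theorem}\label{thm1}
Let $K$ be a finite extension of $F$ that is Galois over $\Q$, and put
\begin{equation}\label{kappa}
\kappa=2^{-14}\sum_{p\in S}\frac{\log p}{e_p(K)\,q_p}.
\end{equation}
For each positive integer $d$, all but finitely many algebraic numbers $\alpha$ with $[K(\alpha):K]\le d$ satisfy
\begin{equation}\label{lehmer}
h(\alpha)>\frac{\kappa}{d}.
\end{equation}
\end{theorem}

Here $q_p$ refers to $F$. Neither the degree $[K:F]$ nor the residue fields of $K$ enter (\ref{kappa}). For an illustration let $K=k\,\Q^S$, where $k$ is any Galois number field unramified at the primes of $S$. Taking $d$th roots in (\ref{bzupper}), we find that
\begin{equation*}
\frac{2^{-14}}{d}\sum_{p\in S}\frac{\log p}{p}\ \le\ \liminf_{[K(\alpha):K]\le d}h(\alpha)\ \le\ \frac{2}{d}\sum_{p\in S}\frac{\log p}{p}.
\end{equation*}
So the smallest limit point of the height is determined up to an absolute constant, uniformly in $k$, $S$ and $d$. Exceptions cannot be avoided in this generality, because $k$ may contain numbers of arbitrarily small positive height.

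When $K=F$ a second argument gives the constant of Bombieri and Zannier in every degree, together with a bound for the number of exceptions.

\begin{theorem}\label{thm2}
For each $\epsilon>0$ there is a constant $C=C(S,\epsilon)$ such that, for every $d\ge1$, at most $(C\log 2d)^d$ algebraic numbers $\alpha$ satisfy
\begin{equation*}
[F(\alpha):F]=d\quad\text{and}\quad h(\alpha)\le\frac{\kappa_0-\epsilon}{d}.
\end{equation*}
\end{theorem}

Neither proof uses the multiplicative group. We obtain Theorems \ref{thm1} and \ref{thm2} as special cases of Theorems \ref{thm4} and \ref{thm5}, which concern the canonical height of an arbitrary endomorphism of projective space with good reduction at the primes of $S$. They also apply to abelian varieties, with or without complex multiplication.

Our third result is the inequality (\ref{conj}) over $F$, with $c(M)=c^M$, for numbers whose conjugates lie outside a hypersurface.

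\begin{theorem}\label{thm3}
There is a constant $c>0$, depending only on one prime $p$ in $S$ and the local degree of $F$ at $p$, with the following property. For all positive integers $d$ and $M$ there is a nonzero integer polynomial $P$ in $dM$ variables such that
\begin{equation}\label{generic}
h(\beta_1)\cdots h(\beta_M)>\frac{c^M}{d}
\end{equation}
whenever $\beta_1,\dots,\beta_M$ have positive height, generate an extension of $F$ of degree $d$, and satisfy $P\bigl((\tau_i\beta_j)_{i,j}\bigr)\ne0$. Here $\tau_1,\dots,\tau_d$ are the $F$-embeddings of that extension in $\oQ$.
\end{theorem}

These theorems do not settle Lehmer's problem or the conjecture (\ref{conj}) over $\Q$. A counterexample over $\Q$ could lie in our exceptional sets, and Theorems \ref{thm1} and \ref{thm3} go beyond Northcott's theorem only because $F$ may be infinite. For comparison, over a field of bounded root discriminant Jha and Thangadurai \cite{JT} have deduced from an announced theorem of OpenAI a bound of order $1/(d^2\log d)$ for all nonzero, nontorsion numbers of relative degree $d$. We make no use of that work.

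Theorem \ref{thm1} and (\ref{vaaler}) have the following consequence.

\begin{corollary}\label{cor1}
Let $K$, $\kappa$ and $d$ be as in Theorem \ref{thm1}. There is a constant $c_0>0$, independent of $M$ and $N$, such that whenever $\alpha_1,\dots,\alpha_N$ lie in an extension of $K$ of degree at most $d$, the group and the dependencies in {\rm(\ref{vaaler})} satisfy
\begin{equation*}
h(\aA)\ge c_0\Big(\frac{\kappa}{d}\Big)^M
\quad\text{and}\quad
\prod_{l=1}^{N-M}|\bz_l|_\infty\le\frac1{c_0}\Big\{\frac{d}{\kappa}\sum_{n=1}^N h(\alpha_n)\Big\}^M .
\end{equation*}
\end{corollary}

If $d=1$ and $K/F$ is unramified above $S$, the field $K$ affects only the factor $c_0$ and not the base of the $M$th power. This is the behavior suggested by (\ref{conj}), in which the degree occurs to the first power for every rank.

It follows from (\ref{bz}) that a Galois extension of $\Q$ has finitely many elements of bounded height if the series $\sum_p(\log p)/(e_pq_p)$ diverges. That criterion is empty as soon as all residue degrees exceed $1$. In the next result the residue degrees play no role.

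\begin{corollary}\label{cor2}
Let $K/\Q$ be a Galois extension. Let $\mathcal P$ be the set of primes $p$ such that the decomposition groups above $p$ generate a finite subgroup of $\Gal(K/\Q)$. If
\begin{equation*}
\sum_{p\in\mathcal P}\frac{\log p}{e_p(K)\,p}=\infty,
\end{equation*}
then every subset of $K$ of bounded height is finite.
\end{corollary}

The proofs of Theorems \ref{thm1} and \ref{thm2} replace the discriminant used in \cite{BZ} by an interpolation determinant on tuples of conjugates, in the spirit of the $p$-adic determinant method of Heath-Brown \cite{HB}. The difficulty is that the small points may lie on an arbitrary subvariety, and the constant must not depend on its dimension or degree. Sections 2 and 3 contain the general lemmas. In section 4 we deal with the subvariety by choosing its largest multidegree, and in section 5 by passing to a minimal dependent set of points. Theorem \ref{thm3} is proved in section 6, and the corollaries in section 7.

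\section{Forms on products of projective spaces}

Fix positive integers $r$ and $d$, and let $X=(\PP^r)^d$. For a ring $A$ we write $R_m(A)$ for the module of polynomials over $A$, in $d$ blocks $x_i=(x_{i0},\dots,x_{ir})$ of variables, that are homogeneous of degree $m$ in each block. Let $c_1,\dots,c_J$ in $R_1(\Z)$ be the coefficients of
\begin{equation*}
\prod_{i=1}^d\,(x_{i0}U_0+\cdots+x_{ir}U_r)
\end{equation*}
as a polynomial in $U_0,\dots,U_r$. Over any field these forms have no common zero on $X$. By unique factorization, the map $c:X\to\PP^{J-1}$ that they define has finite fibers. If $x_1,\dots,x_d$ are the conjugates of a point of degree $d$ over a field $K\subseteq\oQ$, then $c(x_1,\dots,x_d)$ belongs to $\PP^{J-1}(K)$. For a nonarchimedean absolute value, with $\|\ \|$ the maximum norm, Gauss's lemma gives
\begin{equation}\label{gauss}
\|c(x_1,\dots,x_d)\|=\|x_1\|\cdots\|x_d\|.
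\end{equation}

\begin{lemma}\label{koszul}
Let $A$ be a field or a discrete valuation ring. Suppose that the forms $\Phi_i\in R_{a_i}(A)$, for $i=1,\dots,s$, have no common zero on $X$ over the algebraic closure of the residue field of $A$. If $m\ge a_1+\cdots+a_s$, then
\begin{equation*}
R_m(A)=\sum_{i=1}^s\Phi_i\,R_{m-a_i}(A).
\end{equation*}
\end{lemma}

\begin{proof}
By Nakayama's lemma we may assume that $A$ is a field. The Koszul complex of the $\Phi_i$ is an exact sequence of sheaves on $X$. After twisting by $\OO(m,\dots,m)$, each term is a sum of sheaves $\OO(m',\dots,m')$ with $m'\ge0$. These have no higher cohomology, so the sequence of global sections is exact. In particular its last map is surjective.
\end{proof}

Now let $G$ be a finite set. For a vector $\bm=(m_g)_{g\in G}$ of nonnegative integers put $|\bm|=\sum_g m_g$ and $R_{\bm}=\bigotimes_g R_{m_g}$. We write $\bone$ for the vector with all coordinates equal to $1$. If $V$ is a closed subvariety of $X^G$ over $\oQ$, let $H_V(\bm)$ be the codimension in $R_{\bm}(\oQ)$ of the space of forms that vanish on $V$. This number does not change under extension of the ground field.

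\begin{lemma}\label{hilbert}
Let $V\subseteq X^G$ be irreducible of dimension $n\ge1$. There are a real number $a>0$, an integer $m_0\ge J$, and a vector $\bj$ of nonnegative integers with $|\bj|=n$, such that
\begin{equation}\label{upper}
H_V(\bm)\le a\,(3|\bm|/n)^n+O\bigl(|\bm|^{n-1}\bigr)
\end{equation}
whenever every $m_g$ is at least $m_0$, and such that for positive integers $t$,
\begin{equation}\label{lower}
H_V(t\bj+m_0\bone)\ge a\,t^n-O(t^{n-1}).
\end{equation}
\end{lemma}

\begin{proof}
When all $m_g$ are large, $H_V(\bm)$ agrees with a polynomial of total degree $n$ whose homogeneous part of degree $n$ has nonnegative coefficients (see \cite[section 3]{Ph}). Write that part as
\begin{equation*}
\sum_{|\bj|=n}a_{\bj}\prod_{g\in G}\frac{m_g^{j_g}}{j_g!},
\end{equation*}
and choose $\bj$ so that $a=a_{\bj}$ is maximal. By the multinomial theorem the sum is at most $a|\bm|^n/n!$, and $n!\ge(n/3)^n$. This gives (\ref{upper}). At $\bm=t\bj$ the chosen term alone is at least $at^n$, because $j^j\ge j!$. This gives (\ref{lower}).
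\end{proof}

\section{Determinants obtained from points of small height}

Following Allcock and Vaaler \cite{AlV}, let $Y$ be the space of places of $\oQ$, and let $\lambda$ be the Galois invariant measure that gives mass $1$ to the set of places above each place of $\Q$. The absolute value $|\ |_y$ extends the usual one on $\Q$. The product formula states that $\int_Y\log|\alpha|_y\,d\lambda(y)=0$ for $\alpha\ne0$.

Let $f:\PP^r\to\PP^r$ be a morphism given by forms $f_0,\dots,f_r$ of degree $\delta\ge2$ with integer coefficients. We say that $f$ has \emph{good reduction} at $p$ if these forms have no common zero over $\overline{\mathbb F}_p$. This holds for all but finitely many primes, and we assume that it holds for all $p$ in $S$. Write $f^{(j)}$ for the $j$th iterate of the vector of forms. For a nonzero vector $x$ let
\begin{equation*}
\gamma_y(x)=\lim_{j\to\infty}\delta^{-j}\log\|f^{(j)}(x)\|_y .
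\end{equation*}
The usual telescoping argument (see \cite{CS}) shows that
\begin{equation}\label{green}
\gamma_y(f(x))=\delta\,\gamma_y(x)
\quad\text{and}\quad
\bigl|\gamma_y(x)-\log\|x\|_y\bigr|\le b_y ,
\end{equation}
where $b_y$ depends only on the place of $\Q$ below $y$, and $b_y=0$ at primes of good reduction. The canonical height is
\begin{equation*}
\hh(x)=\int_Y\gamma_y(x)\,d\lambda(y).
\end{equation*}
It is well defined on $\PP^r(\oQ)$ and Galois invariant. For $r=1$ and $f=(x_0^2,x_1^2)$ it is the Weil height.

We need a basis of forms adapted to $\gamma_y$. The idea of using products of iterates is due to Baker \cite{B}, and was used in higher dimensions by Looper \cite{L}. For the Weil height the monomials will do.

\begin{lemma}\label{basis}
There is a constant $C_1=C_1(f)$ such that, for each $m\ge0$, the space of forms of degree $m$ in $r+1$ variables has a basis of integer forms $B$ that satisfy
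\begin{equation*}
\log|B(x)|_y\le m\,\gamma_y(x)+C_1b_y\log(m+1)
\end{equation*}
for all places $y$ and all $x\ne0$.
\end{lemma}

\begin{proof}
If $m\ge r+1$, let $j\ge0$ be the largest integer with $(r+1)\delta^j\le m$. By Lemma \ref{koszul} with $d=1$, each form of degree $m$ is a sum of products of a coordinate of $f^{(j)}$ and a form of degree
\begin{equation*}
m-\delta^j\le\Big(1-\frac1{(r+1)\delta}\Big)m .
\end{equation*}
We repeat this until the degree is at most $r$, and then use monomials, which are products of coordinates of $f^{(0)}$. Thus the forms of degree $m$ are spanned by products of at most $C_1\log(m+1)$ coordinates of iterates. By (\ref{green}), each coordinate of $f^{(j)}(x)$ has logarithmic absolute value at most $\delta^j\gamma_y(x)+b_y$. Any basis selected from these products has the stated property.
\end{proof}

A finite set of points is \emph{independent} for a space of forms if the evaluation functionals at those points are linearly independent. A point of a product of projective spaces is \emph{normalized at $y$} if each of its coordinate vectors has been scaled to have norm $1$ at $y$.

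\begin{lemma}\label{det}
Let $I$ be a finite set. Let $\xi^1,\dots,\xi^N$ in $\PP^r(\oQ)^I$ be independent for the forms of multidegree $(m_i)_{i\in I}$, and let $\omega_p$ be a real number for each $p$ in $S$. Suppose that at every place $y$ above a prime $p$ in $S$, with the points normalized at $y$, we have
\begin{equation}\label{local}
\log\bigl|\det\bigl(\Phi_l(\xi^k)\bigr)\bigr|_y\le-N\omega_p
\end{equation}
for all integer forms $\Phi_1,\dots,\Phi_N$ of that multidegree. Then
\begin{equation*}
\sum_{p\in S}\omega_p\le\frac1N\sum_{k=1}^N\sum_{i\in I}m_i\,\hh(\xi^k_i)+\frac12\log N+C_2\sum_{i\in I}\log(m_i+1),
\end{equation*}
where $C_2$ depends only on $f$.
\end{lemma}

\begin{proof}
Fix coordinate vectors for the points. By independence we can choose each $\Phi_l$ to be a product of basis elements from Lemma \ref{basis}, one for each $i$ in $I$, so that $\Delta=\det(\Phi_l(\xi^k))$ is not zero. At every place we then have
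\begin{equation*}
\log|\Delta|_y\le\sum_{k,i}m_i\,\gamma_y(\xi^k_i)+NC_1b_y\sum_{i}\log(m_i+1)+\theta_y .
\end{equation*}
Here $\theta_y=\frac N2\log N$ at archimedean places by Hadamard's inequality, $\theta_y=-N\omega_p$ above $p\in S$ by (\ref{local}) and good reduction, and $\theta_y=0$ elsewhere. We integrate over $Y$, apply the product formula, and divide by $N$.
\end{proof}

We will verify (\ref{local}) by estimating ranks.

\begin{lemma}\label{rank}
Let $\OO$ be a discrete valuation ring, $\pi$ a nonzero element of its maximal ideal, and $A$ an $N\times N$ matrix over $\OO$. Suppose that for each $b=1,\dots,T$ there is a subspace $W_b$ of dimension at most $\rho_b\le N$, over the field of fractions, such that every column of $A$ lies in $W_b+\pi^b\OO^N$. Then $\det A$ is divisible by $\pi^{\sum_b(N-\rho_b)}$.
\end{lemma}

\begin{proof}
The module $W_b\cap\OO^N$ is a direct summand of $\OO^N$ of rank at most $\rho_b$. Hence the cokernel of $A$ maps onto $(\OO/\pi^b\OO)^{N-\rho_b}$, and at least $N-\rho_b$ elementary divisors of $A$ are divisible by $\pi^b$. Summing over $b$ proves the lemma.
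\end{proof}

\section{Application of the Frobenius automorphism}

\begin{theorem}\label{thm4}
Let $K$ and $\kappa$ be as in Theorem \ref{thm1}, and let $f$ have good reduction at the primes of $S$. For each $d\ge1$, only finitely many points $x$ in $\PP^r(\oQ)$ satisfy
\begin{equation}\label{small}
[K(x):K]=d\quad\text{and}\quad \hh(x)\le\kappa/d .
\end{equation}
\end{theorem}

\begin{proof}
Let $G=\Gal(K/F)$, and extend each $g$ in $G$ to an automorphism of $\oQ$. If $x$ satisfies (\ref{small}) and has conjugates $x_1,\dots,x_d$ over $K$, define
\begin{equation*}
\xi=(\xi_g)_{g\in G}\in X^G,\quad\text{where}\quad\xi_g=(gx_1,\dots,gx_d).
\end{equation*}
Each point $c(\xi_g)$ belongs to $\PP^{J-1}(K)$, and
\begin{equation}\label{equiv}
\sigma\bigl(c(\xi_g)\bigr)=c(\xi_{\sigma g})\quad\text{for all $\sigma$ and $g$ in $G$}.
\end{equation}

Assume that (\ref{small}) has infinitely many solutions. Then the Zariski closure of the points $\xi$ has an irreducible component $V$ of dimension $n\ge1$, and those points $\xi$ that lie on $V$ are dense in $V$. Let $a$, $m_0$ and $\bj$ be given by Lemma \ref{hilbert}. The set $I=\{g\in G: j_g>0\}$ has at most $n$ elements.

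For $p$ in $S$ let $Q_p$ be the least power of $q_p$ with $Q_p\ge64$, so that $Q_p<64q_p$. Let $t$ be a large multiple of $128\prod_{p\in S}Q_p$, and put
\begin{equation*}
\bm^*=t\bj+m_0\bone,\qquad N=H_V(\bm^*).
\end{equation*}
By density we can select $N$ of our points $\xi^1,\dots,\xi^N$ on $V$ that are independent for $R_{\bm^*}(\oQ)$. We will show that, for large $t$, they satisfy (\ref{local}) with
\begin{equation}\label{omega}
\omega_p=\frac{nt\log p}{256\,e_p(K)\,Q_p}.
\end{equation}
The implied constants below do not depend on $t$, on the selected points, or on the place.

\smallskip
\emph{Step 1: the congruence.} Fix a place $y$ above $p\in S$, regard $\oQ$ as a subfield of $\oQ_p$ accordingly, and write $Q=Q_p$. The closures $F_y\subseteq K_y$ are finite Galois extensions of $\Q_p$. Let $E$ be the unramified extension of $K_y$ of degree $J$, and $\pi$ a uniformizer of $E$. Then $|\pi|_y=p^{-1/e_p(K)}$.

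Choose a linear form $\ell$ in $J$ variables whose coefficients are integers of $E$ with residues that are linearly independent over the residue field of $K_y$. Then $|\ell(Z)|_y=\|Z\|_y$ for every vector $Z$ that represents a point of $\PP^{J-1}(K_y)$. Choose $\phi$ in $\Gal(E/F_y)$ that induces the $Q$th power map on the residue field. The restriction $\sigma$ of $\phi$ to $K$ belongs to $G$. The form $\ell'$, obtained by applying $\phi$ to the coefficients of $\ell$, has the same property as $\ell$.

For $g$ in $I$ and $1\le\nu\le J$, define rational functions on $X^G$ by
\begin{equation*}
z_{g\nu}=\frac{c_\nu(\xi_g)}{\ell(c(\xi_g))},\qquad
z'_{g\nu}=\frac{c_\nu(\xi_{\sigma g})}{\ell'(c(\xi_{\sigma g}))},\qquad
u_{g\nu}=z_{g\nu}^Q-z'_{g\nu}.
\end{equation*}
At each selected point the value of $z_{g\nu}$ is an integer of $E$. By (\ref{equiv}), the value of $z'_{g\nu}$ is its image under $\phi$. Therefore
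\begin{equation}\label{frob}
u_{g\nu}(\xi^k)\equiv0\pmod\pi\quad\text{for}\quad k=1,\dots,N.
\end{equation}

\smallskip
\emph{Step 2: expansion of the columns.} Normalize the selected points at $y$, and let $\OO$ be the valuation ring of a finite extension of $E$ that contains their coordinates. By (\ref{gauss}), the denominators in Step 1 take unit values at these points. Let $\Phi_1,\dots,\Phi_N$ belong to $R_{\bm^*}(\Z)$. We divide the $k$th row of the matrix $(\Phi_l(\xi^k))$ by the unit $\prod_{g\in I}\ell(c(\xi^k_g))^{tj_g}$, and call the resulting matrix $A$.

Since $m_0\ge J$, Lemma \ref{koszul} gives $R_m(\OO)=\sum_\nu c_\nu R_{m-1}(\OO)$ for all $m>m_0$. So each column of $A$ is the vector of values of an $\OO$-linear combination of expressions
\begin{equation}\label{monomial}
w\prod_{g\in I}\prod_{\nu=1}^J z_{g\nu}^{a_{g\nu}},
\quad\text{with}\quad w\in R_{m_0\bone}(\OO)\quad\text{and}\quad\sum_{\nu=1}^J a_{g\nu}=tj_g .
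\end{equation}
Write $a_{g\nu}=a'_{g\nu}+Qa''_{g\nu}$ with $0\le a'_{g\nu}<Q$. In (\ref{monomial}) substitute
\begin{equation*}
z_{g\nu}^{a_{g\nu}}=z_{g\nu}^{a'_{g\nu}}\,(z'_{g\nu}+u_{g\nu})^{a''_{g\nu}},
\end{equation*}
and expand. Put $s=t/(128Q)$ and $T=ns$. By (\ref{frob}), a term of total degree at least $T$ in the $u_{g\nu}$ has its vector of values in $\pi^T\OO^N$. Let $W$ be the span of the vectors of values of all remaining terms, arising from all expressions (\ref{monomial}). Then each column of $A$ lies in $W+\pi^T\OO^N$.

\smallskip
\emph{Step 3: the dimension of $W$.} Consider a remaining term, and let $t_g$ be its total degree in $u_{g1},\dots,u_{gJ}$. Put $b_g=1+\lfloor t_g/s\rfloor$. As $\sum_{g\in I}t_g<ns$ and $|I|\le n$, the positive integers $b_g$ have sum at most $2n$. There are $\binom{2n}{|I|}\le4^n$ vectors $(b_g)_{g\in I}$ with this property. We group the terms according to this vector.

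Replace $u_{g\nu}$ by $z_{g\nu}^Q-z'_{g\nu}$. A term in a given group becomes the product of an element of $R_{m_0\bone}(\OO)$ and a polynomial that has, for each $g$ in $I$, degree at most $QJ+Qsb_g$ in $z_{g1},\dots,z_{gJ}$, and degree at most $tj_g/Q$ in $z'_{g1},\dots,z'_{gJ}$. Multiply it by
\begin{equation*}
\prod_{g\in I}\ell(c(\xi_g))^{QJ+Qsb_g}\;\ell'(c(\xi_{\sigma g}))^{tj_g/Q},
\end{equation*}
which depends only on the group and vanishes at no selected point. The result is a form whose multidegree $\bm$ depends only on the group, has all coordinates at least $m_0$, and satisfies
\begin{equation*}
|\bm|\le2nQs+\frac{nt}{Q}+O(1)\le\frac{nt}{32}+O(1).
\end{equation*}
The selected points lie on $V$, so this group contributes at most $H_V(\bm)$ to the dimension of $W$. From (\ref{upper}) we get
\begin{equation*}
\dim W\le4^na\,(3t/32)^n+O(t^{n-1})\le\tfrac38\,a\,t^n+O(t^{n-1}).
\end{equation*}
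By (\ref{lower}) this is at most $N/2$ when $t$ is large. Lemma \ref{rank}, with $W_b=W$ for all $b\le T$, now gives $|\det A|_y\le|\pi|_y^{TN/2}$. This is (\ref{local}) with the value (\ref{omega}).

\smallskip
\emph{Step 4: conclusion.} For each $g$, the canonical heights of the $d$ components of $\xi^k_g$ have sum at most $\kappa$. Also $|\bm^*|=nt+O(1)$ and $\log N=O(\log t)$. Hence Lemma \ref{det} gives
\begin{equation*}
nt\sum_{p\in S}\frac{\log p}{256\,e_p(K)\,Q_p}\le nt\kappa+O(\log t).
\end{equation*}
Since $Q_p<64q_p$, the sum on the left is strictly larger than $\kappa$. Letting $t\to\infty$ yields a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
Apply Theorem \ref{thm4} to $f=(x_0^2,x_1^2)$ in each of the degrees $1,2,\dots,d$.
\end{proof}

Suppose that $\mathcal A$ is an abelian variety over $\Q$ with a symmetric ample line bundle $\mathcal L$. By a theorem of Fakhruddin \cite{Fa}, there is an embedding $\mathcal A\subseteq\PP^r$, given by some power $\mathcal L^{s}$, such that multiplication by $2$ extends to an endomorphism $f$ of $\PP^r$. On $\mathcal A$ the height $\hh$ is $s$ times the N\'eron--Tate height of $\mathcal L$. If $S$ avoids the finitely many primes of bad reduction of $f$, it follows that all but finitely many points of degree $d$ over $K$ have N\'eron--Tate height greater than $\kappa/(sd)$.

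\section{The number of exceptions}

\begin{theorem}\label{thm5}
Let $f$ have good reduction at the primes of $S$, and let $\epsilon>0$. There is a constant $C=C(f,S,\epsilon)$ such that, for every $d\ge1$, at most $\bigl(Cd^{r-1}(\log2d)^r\bigr)^d$ points $x$ in $\PP^r(\oQ)$ satisfy
\begin{equation}\label{small2}
[F(x):F]=d\quad\text{and}\quad\hh(x)\le(\kappa_0-\epsilon)/d .
\end{equation}
\end{theorem}

Theorem \ref{thm2} is the case $f=(x_0^2,x_1^2)$. The proof uses the following form of a familiar inequality for sets with the Cayley--Bacharach property (compare \cite{GKR}).

\begin{lemma}\label{cb}
Let $\xi^1,\dots,\xi^N$ be distinct points of $X(\oQ)$ that form a minimal dependent set for $R_m(\oQ)$. Let $H(i)$ be the rank of evaluation of $R_i(\oQ)$ at these points. Then $H$ is nondecreasing, $H(m+1)=N$, and
\begin{equation}\label{half}
\sum_{i=0}^m\bigl(N-H(i)\bigr)\ge\tfrac12(m+1)N.
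\end{equation}
\end{lemma}

\begin{proof}
Multiplication by an element of $R_1$ that vanishes at none of the points shows that $H$ is nondecreasing. Clearly $N\ge2$. Given $k$, choose $k'\ne k$. By minimality there is a form in $R_m$ that is nonzero at $\xi^k$ and vanishes at all the other points except possibly $\xi^{k'}$. Multiply it by an element of $R_1$ that vanishes at $\xi^{k'}$ and not at $\xi^k$. The product is nonzero only at $\xi^k$, and so $H(m+1)=N$.

Again by minimality, there is a relation $\sum_k a_k\Phi(\xi^k)=0$, valid for all $\Phi$ in $R_m$, in which no $a_k$ is zero. The images of $R_i$ and $R_{m-i}$ in $\oQ^N$ are therefore orthogonal for the nondegenerate bilinear form $\sum_k a_kv_kw_k$. Hence $H(i)+H(m-i)\le N$, and summing over $i$ gives (\ref{half}).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm5}]
Let $\Xi\subseteq X(\oQ)$ consist of all orderings of the $d$ conjugates over $F$ of all solutions of (\ref{small2}). Suppose that $\Xi$ has more than $\dim R_m$ elements. Then it contains a minimal dependent set $\xi^1,\dots,\xi^N$ for $R_m(\oQ)$, and we use the notation of Lemma \ref{cb}. These points are independent for $R_{m+1}(\oQ)$.

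Fix a place $y$ above $p\in S$ and normalize the points at $y$. Put $q=q_p$ and $D=rd=\dim X$, and let $\pi$ be a uniformizer of $F_y$. By (\ref{gauss}), the vector $c(\xi^k)$ is a unit multiple of a vector of integers of $F_y$. Thus the forms
\begin{equation}\label{rational}
c_\mu^qc_\nu-c_\mu c_\nu^q,\qquad1\le\mu,\nu\le J,
\end{equation}
take values divisible by $\pi$ at all our points. Their common zeros in $X(\overline{\mathbb F}_p)$ form the finite set $c^{-1}\bigl(\PP^{J-1}(\mathbb F_q)\bigr)$. So $D$ general linear combinations of them over $\overline{\mathbb F}_p$ have finitely many common zeros, and some element of $R_1$ vanishes at none of those zeros.

We lift these forms to the valuation ring $\OO$ of a sufficiently large finite extension of $F_y$, containing the coordinates of the points. We obtain $\OO$-linear combinations $\Psi_1,\dots,\Psi_D$ of the forms (\ref{rational}), and $\Lambda$ in $R_1(\OO)$, to which Lemma \ref{koszul} applies:
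\begin{equation*}
R_i(\OO)=\Lambda R_{i-1}(\OO)+\sum_{l=1}^D\Psi_lR_{i-q-1}(\OO)\quad\text{for}\quad i>D(q+1).
\end{equation*}
Let $\mathfrak I$ be the ideal generated by the $\Psi_l$, and put $m_b=(D+b-1)(q+1)$. Repeated use of the last identity gives $R_i=\Lambda^{i-m_1}R_{m_1}+\sum_l\Psi_lR_{i-q-1}$ for $i\ge m_1$. Induction on $b$ then gives
\begin{equation*}
R_i(\OO)\subseteq\Lambda^{i-m_b}R_{m_b}(\OO)+\mathfrak I^b\quad\text{for}\quad b\ge1\ \text{and}\ i\ge m_b .
\end{equation*}
The vectors of values of the first summand span a space of dimension at most $H(m_b)$, and those of the second lie in $\pi^b\OO^N$. We take $i=m+1$ and apply Lemma \ref{rank}. Every determinant $\det(\Phi_l(\xi^k))$ with $\Phi_l$ in $R_{m+1}(\Z)$ is divisible by $\pi$ to the power
\begin{equation*}
\sum_{b\ge1}\bigl(N-H(m_b)\bigr)\ge\frac1{q+1}\sum_{i=0}^m\bigl(N-H(i)\bigr)-DN\ge N\Big(\frac{m+1}{2(q+1)}-D\Big).
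\end{equation*}
Here we used (\ref{half}), and the fact that $N-H(i)$ is nonincreasing and vanishes for $i>m$.

We have $N\le\dim R_{m+1}\le(m+2)^{rd}$. Therefore Lemma \ref{det} and (\ref{small2}) imply that
\begin{equation*}
(m+1)\kappa_0-rd\sum_{p\in S}\log p\le(m+1)(\kappa_0-\epsilon)+\bigl(\tfrac12r+C_2\bigr)d\log(m+2).
\end{equation*}
This is false for $m=\lceil C_3d\log2d\rceil$, if $C_3$ is large in terms of $f$, $S$ and $\epsilon$. For this value of $m$ we conclude that $|\Xi|\le\dim R_m\le(m+1)^{rd}$. The number of solutions of (\ref{small2}) is $|\Xi|/(d-1)!$, and $(d-1)!\ge(d/6)^d$. The theorem follows.
\end{proof}

\section{Application of the box principle}

\begin{proof}[Proof of Theorem \ref{thm3}]
Fix $p$ in $S$. Since $F/\Q$ is Galois, the closure of the image of $F$ is the same field $E$ for all embeddings of $\oQ$ in $\oQ_p$. Let $\OO_E$ be its valuation ring, and put $n=dM$. The constants $C_4$, $C_5$ below depend only on $p$ and $[E:\Q_p]$, and we will take $c=1/(72C_5)$.

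Consider the tuples of numbers of positive height that generate an extension of $F$ of degree $d$ and violate (\ref{generic}). By Theorem \ref{thm1} the heights $h(\beta_j)$ that occur are bounded away from zero, and hence they are also bounded above. So these tuples fall into finitely many classes, on each of which
\begin{equation}\label{dyadic}
\tfrac12\eta_j<h(\beta_j)\le\eta_j\quad\text{for}\quad j=1,\dots,M,
\qquad d\,\eta_1\cdots\eta_M\le(2c)^M,
\end{equation}
for fixed positive numbers $\eta_j$. It suffices to find, for each class, a nonzero integer polynomial that vanishes at all its matrices $(\tau_i\beta_j)$. The product of these polynomials then has the required property.

Let $t$ be a large integer, $k_j=\lfloor t/\eta_j\rfloor$, and $T=5nt$. We look for a polynomial $P$ in the entries of a $d\times M$ matrix $(x_{ij})$ that has degree at most $k_j$ in $x_{ij}$ and is invariant under permutations of the rows. The orbit sums of monomials form a $\Z$-basis for these polynomials, and their number $U$ satisfies
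\begin{equation}\label{unknowns}
U\ge\frac1{d!}\prod_{j=1}^M(k_j+1)^d\ge\frac{t^n}{(d\,\eta_1\cdots\eta_M)^d}\ge\Big(\frac t{2c}\Big)^n .
\end{equation}
Let $P^*(v,w)=P\bigl((v_{ij}/w_{ij})\bigr)\prod_{i,j}w_{ij}^{k_j}$ be the homogenized polynomial.

Take one of our tuples and an embedding of $\oQ$ in $\oQ_p$. The group $\Gal(\oQ_p/E)$ permutes the rows of $(\tau_i\beta_j)$. Hence there are an \'etale $E$-algebra $L$ of dimension $d$, and elements $a_1,\dots,a_M$ of $L$, such that the rows are the images of $(a_1,\dots,a_M)$ under the $d$ homomorphisms of $E$-algebras $\rho_i:L\to\oQ_p$. We take $L$ from a fixed list of representatives of the isomorphism classes. For each we fix an $\OO_E$-basis of the maximal order $\OO_L$ and a set of representatives for $\OO_L/p\OO_L$. In each field factor of $L$ either $a_j$ or its inverse is integral. So $a_j=v_j/w_j$, where
\begin{equation}\label{charts}
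v_j=\varepsilon_j(b_j+u_j)+(1-\varepsilon_j),\qquad w_j=\varepsilon_j+(1-\varepsilon_j)(b_j+u_j),
\end{equation}
with $\varepsilon_j$ an idempotent of $L$, $b_j$ one of the fixed representatives, and $u_j$ in $p\OO_L$. We call the collection of $L$, the $\varepsilon_j$ and the $b_j$ a \emph{type}.

Krasner's formula \cite{K} for the number of extensions of a local field shows that $E$ has at most $C_4^m$ extensions of degree $m$. Thus there are at most $(2C_4)^d$ algebras $L$, and at most $(2C_4)^d\bigl(2p^{[E:\Q_p]}\bigr)^n$ types.

For a fixed type, regard the $n$ coordinates of $u_1,\dots,u_M$ in (\ref{charts}) as indeterminates. Then $P^*\bigl((\rho_iv_j),(\rho_iw_j)\bigr)$ is a polynomial in these indeterminates. Its coefficients are integral, and they are fixed by $\Gal(\oQ_p/E)$ because $P$ is symmetric in the rows. So they lie in $\OO_E$, and they depend linearly on $P$. We require, for every type, that the coefficients of all monomials of degree less than $T$ be divisible by $p^T$. This is a system of $B$ homogeneous linear congruences modulo $p^T$ in the $U$ integer coefficients of $P$, where
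\begin{equation*}
B\le C_5^n\,\frac{(T+n)^n}{n!}\le(18C_5t)^n .
\end{equation*}
By (\ref{unknowns}) and our choice of $c$ we have $U\ge2B$. The number of integer vectors in $[0,p^{T/2}]^U$ exceeds $p^{TU/2}\ge p^{TB}$. By the box principle the system has a solution $P\ne0$ whose coefficients have absolute value at most $p^{T/2}$.

Let $\zeta=P\bigl((\tau_i\beta_j)\bigr)$ for a tuple in our class. The coordinates of the $u_j$ are divisible by $p$, and each pair $(\rho_iv_j,\rho_iw_j)$ has norm $1$. Therefore at every place $y$ above $p$,
\begin{equation*}
|\zeta|_y\le p^{-T}\prod_{i,j}\max\{1,|\tau_i\beta_j|_y\}^{k_j}.
\end{equation*}
At the other places we use the triangle inequality. If $\zeta\ne0$, the product formula and (\ref{dyadic}) give
\begin{equation*}
T\log p\le\tfrac12T\log p+d\sum_{j=1}^M\log(k_j+1)+nt .
\end{equation*}
As $\frac12T\log p\ge\frac52nt\log2>\frac32nt$, this is impossible once $t$ is large in terms of $d$, $M$ and the $\eta_j$. Hence $P$ vanishes on the whole class.
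\end{proof}

\section{Heights on groups and the Northcott property}

\begin{proof}[Proof of Corollary \ref{cor1}]
Let $\mathcal E$ be the set of numbers $\gamma$ with $[K(\gamma):K]\le d$ and $0<h(\gamma)\le\kappa/d$. It is finite by Theorem \ref{thm1}. Put
\begin{equation*}
c_0=\prod_{\gamma\in\mathcal E}\frac{d\,h(\gamma)}{\kappa},
\end{equation*}
a product of numbers in $(0,1]$. The elements $\beta_1,\dots,\beta_M$ in (\ref{vaaler}) are represented by distinct numbers of degree at most $d$ over $K$, and their heights are positive by Kronecker's theorem. Those that are not in $\mathcal E$ satisfy (\ref{lehmer}). Hence $h(\beta_1)\cdots h(\beta_M)\ge c_0(\kappa/d)^M$, and both assertions follow from (\ref{vaaler}).
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor2}]
Let $S$ be a finite, nonempty subset of $\mathcal P$. For each $p$ in $S$ the decomposition groups above $p$ generate a finite normal subgroup. The product of these subgroups is again finite and normal. Its fixed field $F$ is Galois over $\Q$, has finite index in $K$, and has local degree $1$ at each prime of $S$. By Theorem \ref{thm1} with $d=1$, only finitely many elements of $K$ have height at most
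\begin{equation*}
2^{-14}\sum_{p\in S}\frac{\log p}{e_p(K)\,p}.
\end{equation*}
By hypothesis this quantity is unbounded as $S$ varies.
\end{proof}

\end{document}
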